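\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{rk}{Remark}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Thannex}{Theorem}[section]
\newtheorem{Th}{Theorem}
\newtheorem{Hypothesis}{Hypothesis}

\newcommand{\cW}{\mathcal W}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\rb}{\mathrm b}
\newcommand{\rf}{\mathrm f}

\title{Ultraviolet Triviality of a Supersymmetric Yukawa Model\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We study the Hamiltonian of the massless Wess--Zumino model, a Yukawa theory with pair creation, in three space dimensions. The superpotential is any non-degenerate cubic form and the coupling $g$ may be arbitrarily large. We prove that, in large volume and with ultraviolet cutoff $\Lambda$, the exact static propagator obeys
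\[
\Bigl(1+\frac{g^2}{4\pi^2}\log\frac{5\Lambda}{|k|}\Bigr)^{-1}\leq |k|^2G(k)\leq 1 .
\]
The coefficient of the logarithm is that of one-loop perturbation theory. We deduce that the model is trivial at every fixed bare coupling: whatever wave function renormalisation is used, any Wightman theory obtained by removing the spatial cutoff and then the ultraviolet cutoff is free.

\section{Introduction}

A basic problem of constructive quantum field theory is to decide what becomes of a Hamiltonian coupling a fermion field to a boson field when its ultraviolet (UV) cutoff is removed. For the Yukawa model in $1+1$ dimensions the answer is due to Glimm and Jaffe \cite{GJ}. With Yukawa models in higher dimension as their goal, Alvarez and M\o ller extended the resolvent resummation of Eckmann \cite{Eck} to a toy model with no conserved particle number, whose kernels decay like $|q|^{-p}$ in the boson momentum. In $d$ space dimensions they obtained a renormalised Hamiltonian for $p>\frac d2-\frac34$ in \cite{AM1} and for $p>\frac d2-1$ in \cite{AM2}. Three things separate these results from the physical problem. The interaction is not a Yukawa interaction, a spatial cutoff is kept, and the physical case $d=3$, $p=\frac12$ lies on the excluded boundary.

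In this paper we treat a Yukawa model with $d=3$ and $p=\frac12$, in infinite volume and with no restriction on the strength of the coupling. It is the model of Wess and Zumino \cite{WZ}, in which the quartic boson coupling is tied to the Yukawa coupling by supersymmetry. Its analogue on a circle was constructed by Jaffe, Lesniewski and Weitsman \cite{JLW}. In $3+1$ dimensions it has long been expected to have no interacting UV limit. The classical argument is that of Ferrara, Iliopoulos and Zumino \cite{FIZ}: since the superpotential is not renormalised, the anomalous dimension vanishes at a fixed point, and a scalar field of canonical dimension is free \cite{Poh}. See \cite{Ros} for a version based on the exact renormalisation group, and \cite{KN,ST} for a dispute over arguments based on the Schwinger--Dyson equations. These works rely on perturbation theory or on formal properties of a theory that has not been constructed.

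Rigorous results at all couplings are known for ferromagnetic scalar fields on a lattice. Triviality was proved by Aizenman \cite{Aiz} and Fr\"ohlich \cite{Fro} above four dimensions, and by Aizenman and Duminil-Copin \cite{ADC} in four. Duminil-Copin and Panis \cite{DCP} bounded the critical two-point function in four dimensions from below by the free one divided by a logarithm, which is the closest analogue of our main estimate. These proofs rest on positive random walk or random current representations, which are not available for Yukawa interactions. We know of no earlier rigorous triviality theorem for a four-dimensional Yukawa theory with pair creation that holds at all couplings.

Our method uses no expansion. We add to the fermion field an operator which is linear in the bosons and linear in the fermions, chosen so that the sum satisfies a supersymmetric Ward identity in which the interaction no longer appears. The added operator has the same form as the interaction of the toy model in \cite{AM1}, and as there it is controlled by the canonical anticommutation relations. A Cauchy--Schwarz inequality, in the spirit of Bogoliubov's inequality \cite{MW}, then bounds the propagator from below. The construction is a quantitative use of a fact familiar from chiral rings, namely that derivatives of a chiral field are supersymmetry variations; see \cite{CDSW}. The resulting bound replaces the formal step in the argument of \cite{FIZ}.

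We now describe the model. Fix $N\geq1$ and a cubic form, the superpotential,
\[
W(z)=\frac13\sum_{i,j,l=1}^N g_{ijl}z_iz_jz_l,\qquad z\in\mathbb C^N,
\]
with totally symmetric coefficients $g_{ijl}\in\mathbb C$. We write $g_i^2=\sum_{j,l}|g_{ijl}|^2$.

\begin{Hypothesis}\label{HypW}
The form $W$ is non-degenerate: $\nabla W(z)\neq0$ for $z\neq0$.
\end{Hypothesis}

This holds for generic $W$, and for the original model $N=1$, $W=gz^3/3$ with any $g\neq0$. The UV cutoff is implemented by a function $\chi$, which may be sharp or smooth.

\begin{Hypothesis}\label{HypChi}
The function $\chi\colon\mathbb R^3\to[0,1]$ vanishes outside the closed unit ball, and $\chi(0)=1$.
\end{Hypothesis}

The spatial cutoff is a periodic box of side $L$. Modes with $|k|>\Lambda$ do not interact and are left out. Thus we put $\Gamma=\{k\in\frac{2\pi}L\mathbb Z^3 : |k|\leq\Lambda\}$ and
\[
\mathscr H=L^2\bigl(\mathbb C^{N|\Gamma|}\bigr)\otimes\mathscr F_{\mathrm a}\bigl(\mathbb C^{2N|\Gamma|}\bigr),
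\]
where $\mathscr F_{\mathrm a}$ is the antisymmetric Fock space. The complex coordinates on the first factor are $\phi_k^i$, with $k\in\Gamma$ and $1\leq i\leq N$. Their Wirtinger derivatives are $\partial_k^i$ and $\bar\partial_k^i=-(\partial_k^i)^*$. The annihilation operators on the second factor are $\psi^i_{k,a}$, where $a\in\{1,2\}$ is a spinor index. The time zero fields are
\[
\phi^i(x)=L^{-\frac32}\sum_{k\in\Gamma}e^{ik\cdot x}\phi_k^i,\qquad
\psi_a^i(x)=L^{-\frac32}\sum_{k\in\Gamma}e^{ik\cdot x}\psi_{k,a}^i .
\]
With $\chi_{kqr}=\chi(k/\Lambda)\chi(q/\Lambda)\chi(r/\Lambda)$, the regularised integral of $W(\phi(x))$ and its derivatives are
\[
\cW=\frac1{3L^{3/2}}\sum_{k+q+r=0}\chi_{kqr}\sum_{i,j,l}g_{ijl}\,\phi_k^i\phi_q^j\phi_r^l,\qquad F_k^i=\partial_k^i\cW .
\]
The Hamiltonian is $H=H_{L,\Lambda}=H_0+H_{\mathrm I}$, where
\begin{equation}\label{Ham}
\begin{aligned}
H_0&=\sum_{k,i}\Bigl(-\partial_k^i\bar\partial_k^i+|k|^2|\phi_k^i|^2+\sum_{a,b}\psi^{i*}_{k,a}(\sigma\cdot k)_{ab}\psi^i_{k,b}\Bigr),\\
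H_{\mathrm I}&=\sum_{k,i}|F_k^i|^2+\sum_{k,i,q,j}\Bigl((\partial_k^i\partial_q^j\cW)\,\psi^i_{k,2}\psi^j_{q,1}+\mathrm{h.c.}\Bigr),
\end{aligned}
\end{equation}
and $\sigma$ is the vector of Pauli matrices. The operator $H_0$ describes free massless scalar and Weyl fields. The operator $H_{\mathrm I}$ is the cutoff version of $\int\bigl(|\nabla W(\phi)|^2+(W''(\phi)\psi_2\psi_1+\mathrm{h.c.})\bigr)dx$. The total momentum is
\[
P=\sum_{k,i}k\Bigl(\bar\phi_k^i\bar\partial_k^i-\phi_k^i\partial_k^i+\sum_a\psi^{i*}_{k,a}\psi^i_{k,a}\Bigr).
\]
By Theorem~\ref{ThSA} below, $H\geq|P|$ and $\ker H\neq\{0\}$. A \emph{vacuum} is any unit vector $\Omega\in\ker H$.

We encode two-point functions by their Fourier transforms. For an operator $X$, let $\rho[X]$ be the joint spectral measure of $(H,P)$ in the vector $X\Omega$. It lives on the cone $\{(E,k): E\geq|k|\}\subset\mathbb R^4$. Put
\begin{equation}\label{Measures}
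\rho^i_\rb=\rho[\phi^i(0)]+\rho[\phi^i(0)^*],\qquad
\rho^i_\rf=\sum_a\bigl(\rho[\psi_a^i(0)]+\rho[\psi_a^i(0)^*]\bigr).
\end{equation}
For a free scalar field of mass $m$ on $\mathbb R^3$, the first of these is a multiple of the measure $\mu_m=dk/(2E)$ on the shell $E=\sqrt{|k|^2+m^2}$. We define dilations of measures by
\[
\int f\,d(D_\lambda\rho)=\lambda^2\int f(\lambda E,\lambda k)\,d\rho,\qquad\text{so that}\qquad D_\lambda\mu_m=\mu_{\lambda m}.
\]

To remove the spatial cutoff, choose $L_n\to\infty$ and vacua of $H_{L_n,1}$ along which the measures \eqref{Measures} converge vaguely. Every sequence of vacua with $L_n\to\infty$ has such a subsequence, as we show in Section~\ref{SecMain}. Since $H_{L/\Lambda,\Lambda}$ is unitarily equivalent to $\Lambda H_{L,1}$, this one choice defines an infinite volume limit at every cutoff $\Lambda$. We fix the choice and call the limits $\rho^i_{\rb,\Lambda}$ and $\rho^i_{\rf,\Lambda}$.

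Consider a Wightman theory \cite{SW}, with unique vacuum and normal commutation relations, generated by scalar fields $\Phi^i$, spinor fields $\Psi^i_a$ and their adjoints. We call it a \emph{UV limit} of the model if there are numbers $Z^i_\Lambda>0$ such that $\rho^i_{\rb,\Lambda}/Z^i_\Lambda$ and $\rho^i_{\rf,\Lambda}/Z^i_\Lambda$ converge vaguely, as $\Lambda\to\infty$, to the corresponding measures of $\Phi^i$ and $\Psi^i$. This concerns two-point functions only, so it is weaker than convergence of all renormalised Wightman functions. Our main result is the following.

\begin{Th}\label{MainTh}
Assume Hypotheses~\ref{HypW} and~\ref{HypChi}. Then every Wightman theory which is a UV limit of the model is free and massless: its fields solve the wave equation and its Wightman functions are given by Wick's rule.

Moreover, the following holds for each $i$, with $\rho_\Lambda=\rho^i_{\rb,\Lambda}$.
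\begin{enumerate}[(i)]
\item Suppose that $\rho_\Lambda/Z_\Lambda$ converges vaguely to a measure $\rho_\infty\neq0$, for some $Z_\Lambda>0$. Then $c(\log\Lambda)^{-2}\leq Z_\Lambda\leq C$ for some $c,C>0$ and all large $\Lambda$. There is no anomalous dimension, that is, $D_\lambda\rho_\infty=\rho_\infty$ for all $\lambda>0$. If $\rho_\infty$ is Lorentz invariant, it is a multiple of $\mu_0$.
\item Make no assumption of convergence, and put $z(\Lambda)=\int(1+E)^{-3}d\rho_\Lambda$. If all vague limit points of $\rho_\Lambda/z(\Lambda)$ as $\Lambda\to\infty$ are Lorentz invariant, then $\rho_\Lambda/z(\Lambda)$ converges to a non-zero multiple of $\mu_0$ along a set of cutoffs of logarithmic density one.
\end{enumerate}
\end{Th}

Theorem~\ref{MainTh} is a consequence of estimates on the cutoff theory which involve no assumption about any limit. For a vacuum $\Omega$ and $k\in\Gamma\setminus\{0\}$, define a measure on the energy axis by
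\[
\nu_k^i(I)=\bigl\langle\phi_k^i\Omega\big|H1_I(H)\phi_k^i\Omega\bigr\rangle+\bigl\langle\bar\phi_k^i\Omega\big|H1_I(H)\bar\phi_k^i\Omega\bigr\rangle,
\qquad\text{and put}\qquad G^i(k)=\int E^{-2}\,d\nu_k^i(E).
\]
We shall see that $\nu_k^i$ is a probability measure on $[|k|,\infty)$. The number $G^i(k)$ is the Euclidean propagator at zero frequency. For the free field, $\nu^i_k$ is the point mass at $|k|$ and $G^i(k)=|k|^{-2}$.

\begin{Th}\label{ThProp}
Assume Hypotheses~\ref{HypW} and~\ref{HypChi}, and let $0<\varepsilon<1$. There is $L_0=L_0(\varepsilon,W)$ such that the following holds whenever $L\Lambda\geq L_0$, for every vacuum, every $i$, and every $k\in\Gamma$ with $|k|\geq\varepsilon\Lambda$.
\begin{enumerate}[(i)]
\item The propagator satisfies
\[
\Bigl(1+\frac{g_i^2}{4\pi^2}\log\frac{5\Lambda}{|k|}\Bigr)^{-1}\leq|k|^2G^i(k)\leq1 .
\]
\item For $\varepsilon\leq\delta\leq1$, with a constant $c>0$ depending only on $W$,
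\[
\nu_k^i\bigl(\bigl[|k|,(1+\delta)|k|\bigr]\bigr)\geq c\Bigl(\log\frac{2\Lambda}{\delta|k|}\Bigr)^{-2}.
\]
\end{enumerate}
\end{Th}

\begin{rk}
The one-loop anomalous dimension of $\phi^i$ is $g_i^2/8\pi^2$, see \cite{Mar}. Up to the constant inside the logarithm, part (i) therefore says that the one-loop wave function renormalisation is a bound at every coupling. Since the cutoff singles out a Lorentz frame, one might expect the velocity of light to be renormalised too. Part (ii) shows that in infinite volume the spectrum begins exactly at $E=|k|$, and that the weight near this edge decays at most logarithmically.
\end{rk}

\begin{rk}
Theorem~\ref{MainTh} excludes interacting limits. It does not assert that a limit exists or that Lorentz invariance is restored. As in \cite{AM1,AM2}, the bare coupling is held fixed while $\Lambda\to\infty$. We do not treat mass terms, nor limits in which the coupling is tuned with $\Lambda$, although Theorem~\ref{ThProp}(i) applies to such couplings as it stands. We also do not prove the renormalisation group prediction $Z_\Lambda\asymp(\log\Lambda)^{-1/3}$.
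\end{rk}

Section~\ref{SecModel} collects the properties of the model with cutoffs. Theorem~\ref{ThProp} is proved in Section~\ref{SecProp} and Theorem~\ref{MainTh} in Section~\ref{SecMain}. The appendices verify the supersymmetry algebra, the existence of a vacuum, and the criterion for a free field that we use.

We write $\langle X\rangle=\langle\Omega|X\Omega\rangle$, and $\epsilon_{ab}$ for the antisymmetric symbol with $\epsilon_{12}=1$. All momentum sums run over $\Gamma$. Hypotheses~\ref{HypW} and~\ref{HypChi} are assumed from now on.

\section{The Model with Cutoffs}\label{SecModel}

Let $\mathscr S\subset\mathscr H$ be the space of Schwartz functions with values in the fermionic Fock space. It is invariant under all polynomials in $\phi,\bar\phi,\partial,\bar\partial,\psi,\psi^*$. Identities between such polynomials are meant on $\mathscr S$. The supercharges are
\[
Q_a=\sum_{k,i,b}\Bigl(\psi^{i*}_{k,b}\bigl(\delta_{ba}\bar\partial_k^i+(\sigma\cdot k)_{ba}\phi_k^i\bigr)+\epsilon_{ab}\,\psi^i_{k,b}F_k^i\Bigr),\qquad a=1,2 .
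\]
We also use $\tQ_1=-Q_2$ and $\tQ_2=Q_1$. The supercharges commute with $H$ and $P$, and
\begin{equation}\label{Algebra}
\{Q_a,Q_c\}=0,\qquad \{Q_a,Q_c^*\}=\delta_{ca}H+(\sigma\cdot P)_{ca}.
\end{equation}
In particular $\sum_a\{Q_a,Q_a^*\}=2H$. With the index $i$ suppressed, the fields transform by
\begin{gather}
[Q_a,\phi_k]=0,\qquad [Q_a^*,\phi_k]=-\psi_{k,a},\label{Rule1}\\
\{Q_a,\psi_{k,b}\}=\delta_{ba}\bar\partial_k+(\sigma\cdot k)_{ba}\phi_k,\qquad \{\tQ_a,\psi^*_{k,b}\}=\delta_{ab}F_k,\label{Rule2}
\end{gather}
and the Dirac equation reads
\begin{equation}\label{Dirac}
[H,\psi_{k,b}]+(\sigma\cdot k\,\psi_k)_b=[\tQ_b,\bar F_k].
\end{equation}
These identities are checked in Appendix~\ref{AppAlg}.

\begin{Th}\label{ThSA}
The operator $H$ is essentially self-adjoint on $\mathscr S$, has compact resolvent, and its eigenvectors belong to $\mathscr S$. Furthermore $H\geq|P|$ and $\ker H\neq\{0\}$. Every vacuum is annihilated by $P$, $Q_a$ and $Q_a^*$.
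\end{Th}

\begin{proof}
Split $\phi=(\phi_0,\phi')$ into the mode $k=0$ and the others. We have $H=-\frac14\Delta+V+M$, where $V=\sum|k|^2|\phi_k^i|^2+\sum|F_k^i|^2$ and $M$ is a Hermitian matrix of norm $O(1+|\phi|)$. Now
\[
F_0^i=L^{-\frac32}\partial_iW(\phi_0)+O(|\phi'|^2),
\]
and $|\nabla W(z)|\geq c|z|^2$ by Hypothesis~\ref{HypW}. Since also $|\phi'|^2\leq CV$, we get $|\phi|^2\leq C(1+V)$. Hence
\begin{equation}\label{Confine}
V+M\geq c|\phi|^2-C,
\end{equation}
with constants that may here depend on $L$ and $\Lambda$.

Let $u\in\mathscr H$ be a distributional solution of $Hu=Eu$ with $E$ real. It is smooth, and for real $\zeta\in C_0^\infty$ we have
\[
\langle\zeta u|(H-E)\zeta u\rangle=\tfrac14\|(\nabla\zeta)u\|^2 .
\]
If $E$ is sufficiently negative, letting $\zeta\to1$ gives $u=0$. This proves essential self-adjointness, and \eqref{Confine} gives compactness of the resolvent. For general $E$, let $\zeta$ approach $(1+|\phi|^2)^{n/2}$. By \eqref{Confine} and induction on $n$, we find $|\phi|^nu\in\mathscr H$ for all $n$. The potential is a polynomial, so elliptic regularity yields $u\in\mathscr S$.

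For a unit vector $v\in\mathbb C^2$, the anticommutator of $\sum_av_aQ_a$ with its adjoint is $H+\langle v|\sigma v\rangle\cdot P$, which is therefore non-negative. Choosing $v$ on each joint eigenspace of $(H,P)$ gives $H\geq|P|$. The last claim follows from this and from $\sum_a\{Q_a,Q_a^*\}=2H$. That $\ker H\neq\{0\}$ is proved in Appendix~\ref{AppVac}.
\end{proof}

Both $Q_a$ and $Q_a^*$ preserve the eigenspaces of $H$, so they commute on $\mathscr S$ with its eigenprojections. Whenever we move a supercharge past a function of $H$ inside a scalar product, this is justified by doing so for each eigenprojection and summing.

The substitution $\phi_{\Lambda k}\mapsto\Lambda^{-1/2}\phi_k$, $\psi_{\Lambda k}\mapsto\psi_k$ is implemented by a unitary. It carries $H_{L/\Lambda,\Lambda}$, $P$ and $\phi^i(0)$ into $\Lambda H_{L,1}$, $\Lambda P$ and $\Lambda\phi^i(0)$. Hence
\begin{equation}\label{Scaling}
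\rho^i_{\rb,\Lambda}=D_\Lambda\rho^i_{\rb,1},
\end{equation}
and it suffices to prove Theorem~\ref{ThProp} for $\Lambda=1$.

\begin{lem}\label{LemSum}
Let $\Omega$ be a vacuum. Then $\rho^i_\rf=2E\rho^i_\rb$. For $k\neq0$, the measure $\nu_k^i$ is a probability measure on $[|k|,\infty)$, and
\begin{equation}\label{NuFermion}
2\nu_k^i(I)=\sum_a\Bigl(\|1_I(H)\psi^i_{k,a}\Omega\|^2+\|1_I(H)\psi^{i*}_{k,a}\Omega\|^2\Bigr).
\end{equation}
For $k\ne0$ and $u\in\mathbb C^N$, writing $u\cdot\phi_k=\sum_lu_l\phi_k^l$, we have
\begin{equation}\label{Infrared}
\bigl\langle|u\cdot\phi_k|^2\bigr\rangle\leq\frac{|u|^2}{2|k|}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi$ be the eigenprojection of $H$ for the eigenvalue $E$. By \eqref{Rule1}, $Q_a\Pi\phi_k\Omega=0$ and $Q_a^*\Pi\phi_k\Omega=-\Pi\psi_{k,a}\Omega$. Therefore
\[
\sum_a\|\Pi\psi_{k,a}\Omega\|^2=2E\|\Pi\phi_k\Omega\|^2,\qquad\text{and likewise}\qquad
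\sum_a\|\Pi\psi^*_{k,a}\Omega\|^2=2E\|\Pi\bar\phi_k\Omega\|^2 .
\]
The vectors in the first identity have momentum $-k$, and those in the second have momentum $k$. This gives $\rho^i_\rf=2E\rho^i_\rb$ and \eqref{NuFermion}. The anticommutation relations show that $\nu_k^i$ has mass one, and $H\geq|P|$ gives its support. Finally $2\langle|\phi^i_k|^2\rangle=\int E^{-1}d\nu_k^i\leq|k|^{-1}$. The same argument applies to $u\cdot\phi_k$ and $u\cdot\psi_k$ for any unit vector $u$.
\end{proof}

\section{Proof of Theorem \ref{ThProp}}\label{SecProp}

In this section $\Lambda=1$ and $L\geq2$, and the constants $c,C$ depend only on $W$. We fix $i$ and $k\in\Gamma$ and abbreviate $\psi_b=\psi^i_{k,b}$ and $F=F_k^i$. The letters $q,r$ denote momenta with $q+r=-k$.

For a scalar function $w$ and a $\mathbb C^2$-valued function $v$ of $(q,r)$, put
\begin{align*}
F[w]&=L^{-\frac32}\sum_{q+r=-k}\chi_{kqr}\,w(q,r)\sum_{j,l}g_{ijl}\,\phi_q^j\phi_r^l,\\
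A[v]&=L^{-\frac32}\sum_{q+r=-k}\chi_{kqr}\sum_{j,l,b}g_{ijl}\,v_b(q,r)\,\psi^j_{q,b}\phi_r^l .
\end{align*}
Thus $F=F[1]$, and $F[w]$ is unchanged if $w$ is symmetrised in $q$ and $r$. The operator $A[v]$ is a fermionic annihilation operator whose test function depends on the commuting variables $\phi$. Consequently
\begin{equation}\label{CAR}
\{A[v],\psi_b\}=0,\qquad \{A[v],A[v]^*\}\leq L^{-3}\sum_{q+r=-k}|v(q,r)|^2S_r,\qquad
S_r=\sum_j\Bigl|\sum_lg_{ijl}\phi_r^l\Bigr|^2 .
\end{equation}
For a real symmetric $w$ we define
\[
\Xi_a[w]=A[v]\qquad\text{with}\qquad v_b(q,r)=w(q,r)\frac{(\sigma\cdot q)_{ab}}{|q|^2+|r|^2}.
\]
The term $q=r=0$, which occurs only for $k=0$, is omitted here and in \eqref{XiNorm}. By \eqref{CAR},
\begin{equation}\label{XiNorm}
\sum_a\{\Xi_a[w],\Xi_a[w]^*\}\leq2L^{-3}\sum_{q+r=-k}\frac{w^2|q|^2}{(|q|^2+|r|^2)^2}\,S_r .
\end{equation}
The dressed fermion announced in the introduction is
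\[
\Theta_1=\psi_1^*+2\,\Xi_2[1],\qquad \Theta_2=\psi_2^*-2\,\Xi_1[1].
\]

\begin{lem}\label{LemTheta}
If $k\neq0$ and $w$ is real and symmetric, then $\sum_a\{Q_a,\Xi_a[w]\}=F[w]$. For all $k\in\Gamma$,
\begin{equation}\label{Closed}
\sum_b\{\tQ_b,\Theta_b\}=2\delta_{k,0}\,L^{-\frac32}\partial_iW(\phi_0),\qquad \{\Theta_b,\psi_b\}=1,
\end{equation}
and
\begin{equation}\label{Y}
Y:=\frac12\sum_b\bigl\langle\{\Theta_b,\Theta_b^*\}\bigr\rangle\leq1+4L^{-3}\sum_{\substack{q+r=-k\\(q,r)\neq(0,0)}}\frac{|q|^2}{(|q|^2+|r|^2)^2}\,\langle S_r\rangle .
\end{equation}
\end{lem}

\begin{proof}
The matrix $\sigma\cdot q$ is traceless and its square is $|q|^2$. Hence \eqref{Rule2} gives
\[
\sum_{a,b}(\sigma\cdot q)_{ab}\{Q_a,\psi^j_{q,b}\}=2|q|^2\phi_q^j .
\]
Since $Q_a$ commutes with $\phi_r^l$, it follows that
\[
\sum_a\{Q_a,\Xi_a[w]\}=F\Bigl[\frac{2|q|^2w}{|q|^2+|r|^2}\Bigr].
\]
After symmetrisation this is $F[w]$ without the term $q=r=0$. For $k=0$ and $w=1$ the missing term is $L^{-3/2}\partial_iW(\phi_0)$. By \eqref{Rule2} and the definition of $\tQ_b$,
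\[
\sum_b\{\tQ_b,\Theta_b\}=2F-2\sum_a\{Q_a,\Xi_a[1]\},
\]
which proves the first identity in \eqref{Closed}. The second follows from $\{A[v],\psi_b\}=0$. For the same reason the cross terms in $\{\Theta_b,\Theta_b^*\}$ vanish, so \eqref{Y} follows from \eqref{XiNorm}.
\end{proof}

The bound \eqref{Infrared} says nothing about the constant mode. The case $k=0$ of Lemma~\ref{LemTheta} shows that this mode does not condense.

\begin{lem}\label{LemVol}
We have $\langle|\phi_0|^2\rangle\leq CL(\log L)^{1/3}$. Moreover, let $f$ range over a bounded equicontinuous family of non-negative functions on the closed unit ball, and let $u\in\mathbb C^N$. Then, as $L\to\infty$,
\begin{equation}\label{Riemann}
L^{-3}\sum_{r\in\Gamma}f(r)\bigl\langle|u\cdot\phi_r|^2\bigr\rangle\leq|u|^2\int_{|r|\leq1}\frac{f(r)}{2|r|}\frac{dr}{(2\pi)^3}+o(1),
\end{equation}
uniformly in $f$ and in the vacuum. The same holds with $|u\cdot\phi_r|^2$ and $|u|^2$ replaced by $S_r$ and $g_i^2$.
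\end{lem}

\begin{proof}
Take $k=0$ and put $U_i=\partial_iW(\phi_0)$. By \eqref{Y} and \eqref{Infrared},
\[
Y\leq1+CL^{-3}\sum_{r\neq0}|r|^{-3}\leq C\log L .
\]
Applying \eqref{Closed} to $\Omega$ and pairing with $U_i\Omega$ gives
\[
2L^{-\frac32}\|U_i\Omega\|^2=\sum_b\bigl\langle\tQ_b^*U_i\Omega\big|\Theta_b\Omega\bigr\rangle .
\]
Put $x=\langle|\phi_0|^2\rangle$. By \eqref{Rule1}, $Q_a^*U_i\Omega=-\sum_j\psi^j_{0,a}\,\partial_j\partial_iW(\phi_0)\Omega$, and this vector has norm at most $Cx^{1/2}$. We sum over $i$ and use $|\nabla W(z)|\geq c|z|^2$ to find
\[
x^2\leq\langle|\phi_0|^4\rangle\leq CL^{\frac32}(\log L)^{\frac12}x^{\frac12}.
\]
This is the first claim. It shows that the term $r=0$ in \eqref{Riemann} is $o(1)$.

For the other terms we use \eqref{Infrared}. The measures $L^{-3}\sum_{r\in\Gamma\setminus\{0\}}|r|^{-1}\delta_r$ converge weakly to $(2\pi)^{-3}|r|^{-1}dr$ on the unit ball. By the Arzel\`a--Ascoli theorem, the convergence is uniform on bounded equicontinuous families. The statement for $S_r$ follows by taking $u_l=g_{ijl}$ and summing over $j$.
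\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThProp}(i)]
Let $|k|\geq\varepsilon$. The upper bound holds because $\nu_k^i$ is a probability measure on $[|k|,\infty)$.

Put $\xi_b=(\sigma\cdot k\,\psi_k^i)_b$. The Dirac equation \eqref{Dirac} and its adjoint, applied to $\Omega$, give
\begin{equation}\label{DiracVac}
H\psi_b\Omega=-\xi_b\Omega+\tQ_b\bar F\Omega,\qquad H\psi_b^*\Omega=\xi_b^*\Omega+\tQ_b^*F\Omega .
\end{equation}
All these vectors have momentum $\pm k$, where $H\geq|k|$, so we may apply $H^{-1}$. By \eqref{Closed},
\[
\sum_b\tQ_b\Theta_b\Omega=0,\qquad\sum_b\tQ_b^*\Theta_b^*\Omega=0 .
\]
The terms containing $F$ therefore drop out of the following computation:
\begin{align*}
2=\sum_b\bigl\langle\{\Theta_b,\psi_b\}\bigr\rangle
&=\sum_b\Bigl(\langle\Theta_b^*\Omega|\psi_b\Omega\rangle+\langle\psi_b^*\Omega|\Theta_b\Omega\rangle\Bigr)\\
&=\sum_b\Bigl(-\langle\Theta_b^*\Omega|H^{-1}\xi_b\Omega\rangle+\langle H^{-1}\xi_b^*\Omega|\Theta_b\Omega\rangle\Bigr).
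\end{align*}
Since $\sigma\cdot k/|k|$ is unitary, \eqref{NuFermion} shows that
\[
\sum_b\Bigl(\|H^{-1}\xi_b\Omega\|^2+\|H^{-1}\xi_b^*\Omega\|^2\Bigr)=2|k|^2G^i(k).
\]
The Cauchy--Schwarz inequality now gives $4\leq2Y\cdot2|k|^2G^i(k)$, that is,
\begin{equation}\label{Key}
|k|^2G^i(k)\geq Y^{-1}.
\end{equation}

It remains to estimate $Y$. We have $|q|^2+|r|^2\geq2|q||r|$ and $|q|^2+|r|^2\geq|k|^2/2$, so
\[
\frac{|q|^2}{(|q|^2+|r|^2)^2}\leq f_k(r):=\min\Bigl\{\frac1{4|r|^2},\frac2{|k|^2}\Bigr\}.
\]
The functions $f_k$ with $\varepsilon\leq|k|\leq1$ form a bounded equicontinuous family. The two expressions in the minimum agree at $|r|=|k|/\sqrt8$, whence
\[
\int_{|r|\leq1}\frac{f_k(r)}{2|r|}\frac{dr}{(2\pi)^3}=\frac1{4\pi^2}\Bigl(\frac18+\frac14\log\frac{\sqrt8}{|k|}\Bigr)=\frac1{16\pi^2}\log\frac{\sqrt{8e}}{|k|}.
\]
By \eqref{Y} and Lemma~\ref{LemVol},
\[
Y\leq1+\frac{g_i^2}{4\pi^2}\log\frac{\sqrt{8e}}{|k|}+o(1).
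\]
Now $\sqrt{8e}<5$, and $g_i^2>0$ by Hypothesis~\ref{HypW}. The claim thus follows from \eqref{Key} for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThProp}(ii)]
We repeat the argument with a single supercharge, adapted to the direction of $k$. A change of spinor basis by an element of $SU(2)$ leaves $\epsilon_{ab}$ invariant and preserves the form of all identities above. We may therefore assume that
\[
\sigma\cdot q=\begin{pmatrix}q_\parallel&\overline{q_\perp}\\ q_\perp&-q_\parallel\end{pmatrix},\qquad q_\parallel=\frac{q\cdot k}{|k|},\qquad |q_\perp|^2=|q|^2-q_\parallel^2 .
\]
Note that $|q_\perp|=|r_\perp|$. Let $\tau=c_1\delta^2|k|$, where $c_1\in(0,1]$ will be chosen depending only on $W$. Put
\[
w=\frac{\tau^2}{\tau^2+|r_\perp|^2},\qquad v=\Bigl(0,\frac{\overline{q_\perp}}{\tau^2+|q_\perp|^2}\Bigr),\qquad\Theta=\psi_2^*-A[v].
\]
By \eqref{Rule2}, $\{Q_1,\psi^j_{q,2}\}=q_\perp\phi_q^j$ and $\{Q_1,\psi_2^*\}=F$. Hence
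\[
\{Q_1,\Theta\}=F[w],\qquad\{\Theta,\psi_2\}=1 .
\]
For $b=2$, the identities \eqref{DiracVac} read $(H-|k|)\psi_2\Omega=Q_1\bar F\Omega$ and $(H+|k|)\psi_2^*\Omega=Q_1^*F\Omega$. Let $\Pi$ be the projection onto $H>(1+\delta)|k|$. Expanding $1=\langle\{\Theta,\psi_2\}\rangle$ as before, we obtain
\begin{equation}\label{Cone}
1=\langle\Theta^*\Omega|(1-\Pi)\psi_2\Omega\rangle+\bigl\langle F[w]^*\Omega\big|\Pi(H-|k|)^{-1}\bar F\Omega\bigr\rangle+\bigl\langle(H+|k|)^{-1}F\Omega\big|F[w]\Omega\bigr\rangle .
\end{equation}
Write $\|X\|_-^2=\|H^{-1/2}X\Omega\|^2+\|H^{-1/2}X^*\Omega\|^2$. Since $\Pi(H-|k|)^{-1}\leq\frac2\delta H^{-1}$, the sum of the last two terms in \eqref{Cone} is at most $\frac2\delta\|F\|_-\|F[w]\|_-$ in modulus.

Suppose that $X=\sum_a\{Q_a,X_a\}$. Then $X\Omega=\sum_aQ_aX_a\Omega$ and $X^*\Omega=\sum_aQ_a^*X_a^*\Omega$. Both $\sum_aQ_aQ_a^*$ and $\sum_aQ_a^*Q_a$ are at most $2H$, so
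\[
\|X\|_-^2\leq2\sum_a\bigl\langle\{X_a,X_a^*\}\bigr\rangle .
\]
For $F=\{Q_1,\psi_2^*\}$ this gives $\|F\|_-^2\leq2$. For $F[w]$ we take $X_a=\Xi_a[w]$ and use \eqref{XiNorm}, Lemma~\ref{LemVol} and $|k|^2+|r|^2\leq3(|q|^2+|r|^2)$:
\[
\|F[w]\|_-^2\leq C\int\frac{w^2\,dr}{|r|(|k|^2+|r|^2)}+o(1)
\leq C\int_{\mathbb R}\frac{dr_\parallel}{|k|^2+r_\parallel^2}\int_{\mathbb R^2}\frac{w^2\,dr_\perp}{|r_\perp|}+o(1)\leq C\frac{\tau}{|k|}+o(1).
\]
Lemma~\ref{LemVol} applies uniformly, because $|k|\geq\varepsilon$ and $\tau\geq c_1\varepsilon^3$. Since $\tau/|k|=c_1\delta^2$, we can choose $c_1$ so that, for large $L$, the last two terms in \eqref{Cone} add up to at most $\frac12$ in modulus. Then \eqref{NuFermion} yields
\[
\frac14\leq\bigl\langle\{\Theta,\Theta^*\}\bigr\rangle\cdot2\nu_k^i\bigl(\bigl[|k|,(1+\delta)|k|\bigr]\bigr).
\]
Finally, by \eqref{CAR} and Lemma~\ref{LemVol}, for large $L$,
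\[
\bigl\langle\{\Theta,\Theta^*\}\bigr\rangle\leq2+C\int_{|r|\leq1}\frac{dr}{|r|(\tau^2+|r_\perp|^2)}
\leq2+C\int_0^1\frac{x\log(3/x)}{\tau^2+x^2}\,dx\leq C\Bigl(\log\frac2\tau\Bigr)^2 .
\]
As $\log(2/\tau)\leq C\log\bigl(2/(\delta|k|)\bigr)$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{MainTh}}\label{SecMain}

For $\Lambda=1$, the total mass of $\rho^i_\rb$ stays bounded as $L\to\infty$, by Lemma~\ref{LemVol} with $f=1$. The total mass of $\rho^i_\rf$ is $2L^{-3}|\Gamma|$. Hence the infinite volume limits described in the introduction exist. Fix $i$, write $\rho_\Lambda=\rho^i_{\rb,\Lambda}$, and put $n(s)=\rho_1(\{E\leq s\})$.

\begin{lem}\label{LemN}
We have $n(s)\leq s^2/4\pi^2$ for all $s>0$, and $n(s)\geq cs^2(\log\frac1s)^{-2}$ for all small $s$.
\end{lem}

\begin{proof}
Let $f\geq0$ be continuous and radial. In finite volume,
\[
\int f(k)\,d\rho^i_\rb=2L^{-3}\sum_kf(k)\langle|\phi_k^i|^2\rangle .
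\]
Lemma~\ref{LemVol} and vague convergence give $\int f\,d\rho_1\leq(2\pi)^{-3}\int f(k)|k|^{-1}dk$. Let $f$ decrease to the indicator function of $\{|k|\leq s\}$. Since $|k|\leq E$ on the support of $\rho_1$, the upper bound follows.

For the lower bound, note that $E^{-1}\geq|k|E^{-2}$ on the support of $\nu_k^i$. Thus, in finite volume and for any $t>0$,
\[
\rho^i_\rb(\{E\leq s\})\geq L^{-3}\sum_{k\neq0}\int_{E\leq s}E^{-1}d\nu_k^i\geq L^{-3}\sum_{t/2\leq|k|\leq t}|k|\bigl(G^i(k)-s^{-2}\bigr).
\]
By Theorem~\ref{ThProp}(i) there is $C_1$ such that $|k|^2G^i(k)\geq(C_1\log\frac1s)^{-1}$ for $s\leq\frac12$, $|k|\geq s^2$ and large $L$. Choose $t=s(2C_1\log\frac1s)^{-1/2}$. For small $s$ we have $s^2\leq t/2$ and $t\leq1$, and then $G^i(k)\geq2s^{-2}$ in the last sum. For large $L$, the right-hand side is therefore at least $ct^4s^{-2}$. The set $\{|k|\leq E\leq s\}$ is compact, so this lower bound passes to the vague limit.
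\end{proof}

Put $\eta(E)=(1+E)^{-3}$, so that $z(\Lambda)=\int\eta\,d\rho_\Lambda$. By \eqref{Scaling}, $\rho_\Lambda(\{E\leq s\})=\Lambda^2n(s/\Lambda)$. Lemma~\ref{LemN} thus gives, for large $\Lambda$,
\begin{equation}\label{zBounds}
c(\log\Lambda)^{-2}\leq z(\Lambda)\leq C .
\end{equation}

We also need the K\"all\'en--Lehmann representation \cite[Theorem~IX.33]{RS}. A polynomially bounded measure $\rho$ on the closed forward cone which is invariant under the restricted Lorentz group has the form
\begin{equation}\label{KL}
\rho=c_0\delta_0+\int_{[0,\infty)}\mu_m\,d\varrho(m),
\end{equation}
with $c_0\geq0$ and a positive measure $\varrho$. The function $h(m)=\int\eta\,d\mu_m$ is finite, positive and strictly decreasing on $[0,\infty)$, and
\begin{equation}\label{KLscale}
\int\eta\,d(D_\lambda\rho)=c_0\lambda^2+\int h(\lambda m)\,d\varrho(m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MainTh}]
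We begin with (i). Choose a continuous, compactly supported $f\geq0$ with $\int f\,d\rho_\infty>0$ and $f\geq1$ on $\{|k|\leq E\leq1\}$. Then $Z_\Lambda^{-1}\int f\,d\rho_\Lambda$ has a finite positive limit, so we may assume that $Z_\Lambda=\int f\,d\rho_\Lambda$. Lemma~\ref{LemN} now gives $c(\log\Lambda)^{-2}\leq Z_\Lambda\leq C$.

Let $\lambda>1$. By \eqref{Scaling},
\[
\frac{Z_{\lambda\Lambda}}{Z_\Lambda}\,\frac{\rho_{\lambda\Lambda}}{Z_{\lambda\Lambda}}=D_\lambda\frac{\rho_\Lambda}{Z_\Lambda}\longrightarrow D_\lambda\rho_\infty .
\]
Testing against $f$ shows that $Z_{\lambda\Lambda}/Z_\Lambda$ has a limit $a(\lambda)$, and then $D_\lambda\rho_\infty=a(\lambda)\rho_\infty$. The bounds on $Z_\Lambda$ force
\[
a(\lambda)=\lim_{j\to\infty}\bigl(Z_{\lambda^j}\bigr)^{1/j}=1 .
\]
Hence $\rho_\infty$ is invariant under every $D_\lambda$. In particular $\rho_\infty(\{E\leq s\})$ is proportional to $s^2$, and $\int\eta\,d\rho_\infty$ is finite. If $\rho_\infty$ is Lorentz invariant, the right-hand side of \eqref{KLscale} is finite and independent of $\lambda$. Letting $\lambda\to\infty$ gives $c_0=0$. Since $h$ is strictly decreasing, $\varrho$ is then concentrated at $m=0$. This proves (i).

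Next consider a Wightman theory which is a UV limit. For each $i$, the measure of $\Phi^i$ is Lorentz invariant. By (i) it is a multiple of $\mu_0$, possibly zero. The identity $\rho^i_\rf=2E\rho^i_\rb$ of Lemma~\ref{LemSum} survives both limits, so the measure of $\Psi^i$ is a multiple of $E\mu_0$. All summands in \eqref{Measures} are positive. Thus the measure of each field component, and of its adjoint, is carried by $\{E=|k|>0\}$. By Theorem~\ref{ThFree}, the theory is free and massless.

We finally prove (ii). Every sequence of cutoffs tending to infinity has a subsequence $\Lambda_n$ along which $\rho_\Lambda/z(\Lambda)$ converges vaguely to a measure $\rho$, with
\[
c_\infty:=1-\int\eta\,d\rho\geq0 .
\]
By assumption $\rho$ has the form \eqref{KL}. The function $\lambda^2\eta(\lambda E)/\eta(E)$ is continuous and tends to $1/\lambda$ as $E\to\infty$. Therefore
\begin{equation}\label{Ratio}
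\frac{z(\lambda\Lambda_n)}{z(\Lambda_n)}\longrightarrow c_0\lambda^2+b(\lambda),\qquad b(\lambda)=\int h(\lambda m)\,d\varrho(m)+\frac{c_\infty}\lambda .
\end{equation}
The function $b$ is non-negative and non-increasing, and $b(1)=1-c_0$. Put $R(\Lambda)=z(2\Lambda)/z(\Lambda)$.

We first show that $c_0=0$ for every limit point. If $R(\Lambda_n)\geq3$ for all $n$, then \eqref{Ratio} gives $3c_0+1\geq3$, and so
\[
\lim_nR(2\Lambda_n)=\frac{16c_0+b(4)}{4c_0+b(2)}\geq\frac{16c_0}{3c_0+1}\geq\frac{32}9>3 .
\]
By compactness, $R(\Lambda)\geq3$ therefore implies $R(2\Lambda)\geq3$ for all large $\Lambda$. Since $z$ is bounded, we must have $R(\Lambda)<3$ for all large $\Lambda$. Now \eqref{Ratio} gives $4^jc_0\leq3^j$ for every $j$, so $c_0=0$.

It follows from \eqref{Ratio} that $\limsup_{\Lambda\to\infty}R(\Lambda)\leq1$. On the other hand, by \eqref{zBounds},
\[
\int_0^T\log R(e^t)\,dt=\int_T^{T+\log2}\log z(e^t)\,dt-\int_0^{\log2}\log z(e^t)\,dt=O(\log T).
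\]
Together these facts give $T^{-1}\int_0^T|\log R(e^t)|\,dt\to0$. Hence $R(\Lambda)\to1$ along a set of logarithmic density one. Every limit point along this set has $b(2)=b(1)=1$. This means that $c_\infty=0$ and that $\varrho$ is concentrated at $m=0$, so the limit point is $\mu_0/h(0)$.
\end{proof}

\appendix

\section{The Supersymmetry Algebra}\label{AppAlg}

We write $\alpha=(k,i)$ and $\kappa=\sigma\cdot k$, and we sum over repeated spinor indices. Put
\[
B_{\alpha,ba}=\delta_{ba}\bar\partial_\alpha+\kappa_{ba}\phi_\alpha,\qquad
(B_{\alpha,dc})^*=-\delta_{dc}\partial_\alpha+\kappa_{cd}\bar\phi_\alpha,\qquad F_{\alpha\beta}=\partial_\alpha\partial_\beta\cW .
\]
Then $Q_a=Q_a'+Q_a''$, where $Q_a'=\sum_\alpha\psi^*_{\alpha,b}B_{\alpha,ba}$ and $Q_a''=\sum_\alpha\epsilon_{ab}\psi_{\alpha,b}F_\alpha$. The rules \eqref{Rule1} and \eqref{Rule2} are read off directly. Each term of $Q_a$ conserves momentum, so $[P,Q_a]=0$.

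All the operators $B_{\alpha,ba}$ and $F_\beta$ commute with each other. Hence
\[
\{Q_a,Q_c\}=\sum_\alpha F_\alpha\bigl(\epsilon_{cb}B_{\alpha,ba}+\epsilon_{ab}B_{\alpha,bc}\bigr)=\sum_\alpha\bigl((\epsilon\kappa)_{ca}+(\epsilon\kappa)_{ac}\bigr)\phi_\alpha F_\alpha=0,
\]
because $\sum_\alpha k\,\phi_\alpha\partial_\alpha\cW=0$ by the constraint $k+q+r=0$ in $\cW$.

For the second relation in \eqref{Algebra}, we have
\[
\{Q_a',Q_c'^*\}=\sum_\alpha\Bigl((B_{\alpha,bc})^*B_{\alpha,ba}+\psi^*_{\alpha,b}\psi_{\alpha,d}\bigl[B_{\alpha,ba},(B_{\alpha,dc})^*\bigr]\Bigr),
\]
where
\begin{align*}
(B_{\alpha,bc})^*B_{\alpha,ba}&=\delta_{ca}\bigl(-\partial_\alpha\bar\partial_\alpha+|k|^2|\phi_\alpha|^2\bigr)+\kappa_{ca}\bigl(\bar\phi_\alpha\bar\partial_\alpha-\phi_\alpha\partial_\alpha-1\bigr),\\
\bigl[B_{\alpha,ba},(B_{\alpha,dc})^*\bigr]&=\delta_{ba}\kappa_{cd}+\kappa_{ba}\delta_{cd}=\delta_{ca}\kappa_{bd}+\kappa_{ca}\delta_{bd}.
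\end{align*}
The last equality holds because $1\otimes\kappa+\kappa\otimes1$ acts on antisymmetric tensors as $\operatorname{tr}\kappa=0$. Since $\sum_{k\in\Gamma}k=0$, we get $\{Q_a',Q_c'^*\}=\delta_{ca}H_0+(\sigma\cdot P)_{ca}$. Next,
\[
\{Q_a'',Q_c''^*\}=\delta_{ca}\sum_\alpha|F_\alpha|^2,\qquad
\{Q_a',Q_c''^*\}=\epsilon_{cd}X_{ad},\qquad X_{ad}=\sum_{\alpha,\beta}\bar F_{\alpha\beta}\,\psi^*_{\alpha,a}\psi^*_{\beta,d}.
\]
As $F_{\alpha\beta}$ is symmetric, $X_{ad}=\epsilon_{ad}X_{12}$. Thus $\{Q_a',Q_c''^*\}=\delta_{ca}X_{12}$, and by taking adjoints $\{Q_a'',Q_c'^*\}=\delta_{ca}X_{12}^*$. Since $H_{\mathrm I}=\sum_\alpha|F_\alpha|^2+X_{12}+X_{12}^*$, this proves \eqref{Algebra}.

Because $Q_1^2=0$, the operator $Q_1$ commutes with $\{Q_1,Q_1^*\}=H+P_3$, and hence with $H$. The same argument applies to $Q_2$. Finally,
\[
[H_0,\psi_{\alpha,b}]=-\kappa_{bd}\psi_{\alpha,d},\qquad
[H_{\mathrm I},\psi_{\alpha,b}]=[X_{12},\psi_{\alpha,b}]=\epsilon_{ab}\sum_\beta\bar F_{\alpha\beta}\psi^*_{\beta,a}=\epsilon_{ab}[Q_a,\bar F_\alpha].
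\]
As $\tQ_b=\epsilon_{ab}Q_a$, this is \eqref{Dirac}.

\section{Existence of a Vacuum}\label{AppVac}

We complete the proof of Theorem~\ref{ThSA} by Witten's index argument \cite{Wit}. It reduces the problem to the quantum mechanical model studied in \cite{JLL}.

Let $\mathscr H^\pm$ be the subspaces of $\ker P$ with even and odd fermion number. The operator $Q_1+Q_1^*$ exchanges them, and its square equals $H$ there. Every positive eigenvalue of $H$ thus has the same multiplicity in $\mathscr H^+$ and $\mathscr H^-$. Consequently
\[
\operatorname{ind}=\dim\bigl(1_{[0,E)}(H)\mathscr H^+\bigr)-\dim\bigl(1_{[0,E)}(H)\mathscr H^-\bigr)
\]
does not depend on $E>0$. It is enough to show that $\operatorname{ind}\neq0$.

The non-degenerate cubic forms are the complement of the zero set of the discriminant, so they form a path connected set. Keeping $L$ and $\Lambda$ fixed, we deform $W$ within this set to $\frac13\sum_iz_i^3$. We then multiply the values $\chi(k)$, $k\neq0$, by a factor decreasing from $1$ to $0$. This gives a family $H_s$, $s\in[0,1]$, for which \eqref{Confine} holds with uniform constants.

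The family is strongly continuous on the common core $\mathscr S$, hence strongly resolvent continuous. By \eqref{Confine}, for large $C$ we have $0\leq(H_s+C)^{-1}\leq K$, where $K=(-\frac14\Delta+c|\phi|^2)^{-1}$ is compact. Thus $(H_s+C)^{-1}=K^{1/2}T_sK^{1/2}$ with a weakly continuous family of contractions $T_s$, and the resolvent is norm continuous. It follows that $\operatorname{ind}$ is constant along the path.

At the end of the path, $H$ is a sum of even operators, one for each $(k,i)$, acting on separate tensor factors. For $k\neq0$ the operator is $-\partial\bar\partial+|k|^2|\phi|^2+\psi^*\sigma\cdot k\,\psi$. Its lowest eigenvalue is $|k|-|k|=0$, and it is simple.

For $k=0$ put $\gamma=L^{-3/2}$. The operator is $\{Q,Q^*\}$ with $Q=\psi_1^*\bar\partial+\gamma\phi^2\psi_2$. On vectors with one fermion it equals $-\partial\bar\partial+\gamma^2|\phi|^4$, which has trivial kernel. A vector $u_0|0\rangle+u_2\,\psi_1^*\psi_2^*|0\rangle$ is annihilated by $Q$ and $Q^*$ exactly when
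\[
\bar\partial u_0=\gamma\phi^2u_2,\qquad\partial u_2=\gamma\bar\phi^2u_0 .
\]
Let $y(s)=\operatorname{Ai}(\gamma^{2/3}s)$ be the rescaled Airy function, so that $y''=\gamma^2sy$. Then $u_0=y'(|\phi|^2)$ and $u_2=\gamma\bar\phi\,y(|\phi|^2)$ are Schwartz functions solving these equations.

Each of the operators is therefore non-negative, with a non-zero kernel of definite fermion parity. The same is true of their sum, and so $\operatorname{ind}\neq0$. \qed

\section{Free Field Theorem}

For one scalar field, the next result is Pohlmeyer's massless version \cite{Poh} of the Jost--Schroer theorem. We give a proof that covers several fields of any spin.

\begin{Thannex}\label{ThFree}
Consider a Wightman theory in $3+1$ dimensions with finitely many fields, a unique vacuum $\Omega$ and normal commutation relations. Suppose that, for every field component or adjoint component $A$, the vectors $A(f)\Omega$ have energy-momentum spectral measure carried by $\{E=|k|>0\}$. Then $\Box A=0$ for every $A$, and the Wightman functions are given by Wick's rule.
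\end{Thannex}

\begin{proof}
We use the separating property of the vacuum \cite[Theorem~4-3]{SW}: an even or odd polynomial in the fields, localised in a bounded region, vanishes if it annihilates $\Omega$. It gives $\Box A=0$ at once.

Let $A,B$ be two components and let $f,h\in C_0^\infty(\mathbb R^4)$. Write $f_x$ for the translate of $f$ by $x\in\mathbb R^4$, and $U(x)=e^{i\mathsf P\cdot x}$ for the translation group, with spectral measure $\mathsf E$. Products of four-vectors are Minkowski products. The graded commutator
\[
C(x)=[A(f_x),B(h)]_\pm\Omega
\]
is a smooth vector-valued solution of the wave equation. By locality its Cauchy data have compact support. Hence
\[
C(x)=\int e^{ip\cdot x}\,\widehat C(p)\,d\mu(p),
\]
where $\mu$ is the invariant measure on the double cone $p^2=0$, and $\widehat C$ is continuous, rapidly decreasing and uniquely determined.

The function $U(-x)C(x)=[A(f),B(h_{-x})]_\pm\Omega$ also solves the wave equation. For every compact $K\subset\mathbb R^4$ this gives
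\[
\int e^{ip\cdot x}(p-\mathsf P)^2\,\mathsf E(K)\widehat C(p)\,d\mu(p)=0\qquad\text{for all }x,
\]
and so $(p-\mathsf P)^2\mathsf E(K)\widehat C(p)=0$. Thus $\widehat C(p)$ lies in the range of $\mathsf E(N_p)$, where
\[
N_p=\{p'\in\mathbb R^4: p'^2=2p\cdot p'\}.
\]
For fixed $p'\neq0$, the condition $p'\in N_p$ confines $p$ to an affine hyperplane, which is a $\mu$-null set. The Hilbert space is separable, so $\mathsf E$ has the same null sets as some finite measure. By Fubini's theorem, $\mathsf E(N_p\setminus\{0\})=0$ for $\mu$-almost every $p$. Uniqueness of the vacuum gives $\widehat C(p)\in\mathbb C\Omega$ almost everywhere, and hence $C(0)\in\mathbb C\Omega$. By the separating property, $[A(f),B(h)]_\pm$ is a scalar. This extends to Schwartz functions by continuity.

If the Fourier transform of $f$ vanishes near the hyperplane $E=0$, we can write $f=f_++f_-$ with $A(f_-)\Omega=0$ and $A(f_+)^*\Omega=0$. For such test functions, Wick's rule follows by commuting the operators $A(f_-)$ to the right. In general, commuting one factor $A(f)$ to the right shows that a Wightman function is continuous in $f$ for the seminorm $\|A(f)\Omega\|+\|A(f)^*\Omega\|$. The spectral measures do not charge $E=0$, so the special test functions are dense for this seminorm. Passing to the limit in one argument at a time proves Wick's rule for all test functions.
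\end{proof}

\end{document}
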